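# A short proof of the Lee–Ozdaglar–Shah theorem on estimating one stationary probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Ozdaglar and Shah estimate one stationary probability of a Markov chain from truncated return times. We give a short, self-contained proof of their accuracy, cost and termination guarantees for the unmodified algorithm. One linear equation controls the truncation bias. One deviation inequality, valid for every sample size, controls the adaptive sampling. Several bounds improve slightly. The method also gives a short proof of their return-time bound for infinite chains with a Lyapunov function.

## 1. The theorem

Let $P$ be an irreducible, positive recurrent transition matrix on a countable set $\Sigma$ with at least two states. Let $\pi$ be its stationary distribution. Fix a state $i$, and put

$$
T=\min\{t\ge1:X_t=i\},\qquad H=\sup_x \mathbb E_xT,\qquad D=\pi_i\sup_{x\ne i}\mathbb E_xT .
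$$

Let $\tau=\min\{t:\sup_x\|P^t(x,\cdot)-\pi\|_{TV}\le 1/4\}$ be the mixing time, which may be infinite.

For finite $\Sigma$, let $Z_{\max}=\max_x|Z_{xi}|$, where $Z$ is the fundamental matrix. In [1], $Z$ is defined both as $(I-P+\mathbf 1\pi)^{-1}$ and as $\sum_{t\ge0}(P^t-\mathbf 1\pi)$. These differ by $\mathbf 1\pi$, and the series requires $\tau<\infty$. Our theorem holds with either definition.

**The algorithm of [1].** Fix $\varepsilon,\alpha\in(0,1)$ and set $\hat T_0=1$. In round $k=1,2,\dots$, put

$$
\theta_k=2^k,\qquad L_k=\ln\frac{4\theta_k}{\alpha},\qquad 
N_k=\left\lceil\frac{3(1+\varepsilon)\theta_kL_k}{\varepsilon^2\,\hat T_{k-1}}\right\rceil .
$$

Run $N_k$ fresh independent walks from $i$, each for $T\wedge\theta_k$ steps. Let $\hat T_k$ be their average length, and let $\hat p_k$ be the fraction with $T>\theta_k$. The estimate of $\pi_i$ is $\hat\pi_k=1/\hat T_k$. Write $p_k=\mathbb P_i(T>\theta_k)$.

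**Theorem.** Suppose that $\Sigma$ is finite or $\tau<\infty$. Then $H<\infty$ and

$$
\mathbb P_i(T>t)\le 2e^{-t/(2H)},\qquad D\le\pi_iH\le2\tau,\qquad D\le 2Z_{\max}\ \ (\Sigma\text{ finite}). \tag{1}
$$

With probability greater than $1-\alpha$, the following hold for all $k\ge1$ simultaneously.

**(a) Accuracy.**
$$
1-\varepsilon-\min\Big\{e^{-\theta_k/H},\ Dp_k,\ D\big(\hat p_k+\tfrac\varepsilon4\big)\Big\}\ \le\ \frac{\pi_i}{\hat\pi_k}\ \le\ 1+\varepsilon .
$$

**(b) Cost.** The first $k$ rounds use at most $\dfrac{50\,\theta_kL_k}{(1-\varepsilon)\varepsilon^2}$ steps.

**(c) Termination.** If $\varepsilon/3\le\delta<1$ and $\theta_k\ge 2H\ln(6/\delta)$, then $\hat p_k<\delta$.

The main theorem of [1], its Theorem 1, states that for finite chains, with probability greater than $1-\alpha$ and for all $k$,

$$
\big(1-\varepsilon-4\cdot2^{-\theta_k/(2H)}Z_{\max}\big)\hat\pi_k\le\big(1-\varepsilon-2Z_{\max}p_k\big)\hat\pi_k\le\pi_i\le(1+\varepsilon)\hat\pi_k ,
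$$

at cost $\tilde O(2^k\ln(1/\alpha)/\varepsilon^2)$. This is immediate from (1), (a) and (b). Section 3 deduces the complexity and stopping-rule guarantees of [1].

### Previous work and what is new

The algorithm and its guarantees are due to Lee, Ozdaglar and Shah [1, 2], and I know of no proof other than theirs. Bressan, Peserico and Pretto [3] give a different algorithm for reversible chains, which also queries transition probabilities. They show that $\Omega(\tau/\pi_i)$ operations can be necessary for general chains.

The proof of Theorems 1–3 in [1] passes through eight lemmas (1–4, 7, 8, 10, 13) and four intermediate theorems (6, 7, 10, 12). The contribution here is a shorter proof, based on two simplifications.

1. **One equation for the chain.** The original quotes Kac's formula and the fundamental-matrix formula for hitting times. It then computes the bias by conditioning a tail sum, and proves exponential decay by a blocking argument. Here all four facts come from iterating $Qh=h-1$, where $Q$ is the chain killed at $i$.

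2. **No conditioning on earlier success.** The original applies the Chernoff and Hoeffding inequalities conditionally on the previous round being accurate, and chains these conditional probabilities. Here one inequality holds whatever happened earlier. A union bound and a one-line deterministic induction finish the argument.

Section 2 uses only the Markov property, Markov's inequality and elementary analysis. It also gives two improvements. The bias bound $4Z_{\max}2^{-\theta_k/(2H)}$ becomes $e^{-\theta_k/H}$, and the error at termination drops from $\varepsilon(1+4\ln(2)\,\tau)$ to $\varepsilon(1+2\tau)$.

The individual devices are known. The link between Poisson's equation and hitting times is classical [4]; a recent use of oscillation bounds for hitting times is [5, §4.2]. Using expected hitting times as a contracting weight comes from dynamic programming [6]. Fixing the exponent in a Bernstein-type inequality in advance is common in learning theory, as in [7].

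## 2. Proof of the theorem

### Step 1. The bias

We need a bounded solution of Poisson's equation

$$
z-Pz=\mathbf 1_i-\pi_i . \tag{2}
$$

Column $i$ of the fundamental matrix is one, under either definition.

- If $\Sigma$ is finite, column $i$ of $(I-P+\mathbf 1\pi)^{-1}$ satisfies $z-Pz+\pi(z)=\mathbf 1_i$. Averaging against $\pi$ gives $\pi(z)=\pi_i$, and hence (2).
- If $\tau<\infty$, write $\operatorname{osc}f=\sup f-\inf f$. Since $|P^\tau f-\pi(f)|\le\frac14\operatorname{osc}f$, the operator $P^\tau$ at least halves oscillations. So $|P^t\mathbf 1_i-\pi_i|\le\operatorname{osc}P^t\mathbf 1_i\le2^{-\lfloor t/\tau\rfloor}$. Thus $z=\sum_{t\ge0}(P^t\mathbf 1_i-\pi_i)$ converges uniformly, satisfies (2), and has $\operatorname{osc}z\le2\tau$.

Let $Q$ be $P$ with column $i$ replaced by zeros, so that $Q^tf(x)=\mathbb E_x[f(X_t);\,T>t]$. Put

$$
h=\frac{z(i)-z+\mathbf 1_i}{\pi_i}.
$$

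The function $z(i)-z$ vanishes at $i$, so $\pi_iQh=P(z(i)-z)$. By (2), this says

$$
Qh=h-1. \tag{3}
$$

Iterating (3), and using $\sum_{n<t}Q^n1(x)=\mathbb E_x[T\wedge t]$, we get

$$
h(x)-\mathbb E_x[T\wedge t]=Q^th(x)=\mathbb E_x[h(X_t);\,T>t]. \tag{4}
$$

As $h$ is bounded, (4) bounds $\mathbb E_x[T\wedge t]$ uniformly in $t$. So $T<\infty$ almost surely, the right side tends to $0$, and $h(x)=\mathbb E_xT$. The definition of $h$ now gives

$$
H<\infty,\qquad D\le\operatorname{osc}z,\qquad \pi_iH=\max\{1,D\}.
$$

This proves the last two claims of (1).

Since $0\le h\le H$ and $Q1\le1$, equation (3) also gives

$$
Qh\le\Big(1-\frac1H\Big)h,\qquad Q(h+H)\le\Big(1-\frac1{2H}\Big)(h+H).
$$

The second inequality yields $H\,\mathbb P_i(T>t)\le Q^t(h+H)(i)\le2He^{-t/(2H)}$, which completes (1).

Put $m_k=\mathbb E_i[T\wedge2^k]$, so $m_0=1$. By (4), $1-\pi_im_k=\pi_iQ^{\theta_k}h(i)$. We bound this using either the first inequality or the fact that $\pi_ih\le D$ off $i$:

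$$
0\le b_k:=1-\pi_im_k\le\min\{e^{-\theta_k/H},\ Dp_k\}. \tag{5}
$$

### Step 2. The sampling error

Fix any outcome of the rounds before $k$. This fixes $N_k$. Let $Y\in[0,1]$ be a function of one walk, with mean $\mu$, and let $\bar Y$ be its average over round $k$.

For $|u|\le1$ we have $e^u\le1+u+(e-2)u^2\le1+u+\frac34u^2$. Take $\lambda=\pm2\varepsilon/3$. Since $Y^2\le Y$, we get $\mathbb Ee^{\lambda Y}\le\exp(\lambda\mu+\varepsilon^2\mu/3)$. Markov's inequality, which is strict for a positive random variable, gives

$$
\mathbb P\big(\lambda(\bar Y-\mu)>\varepsilon^2\mu/3+L_k/N_k\big)<e^{-L_k}.
$$

Use both signs and insert the definition of $N_k$. Except with probability less than $2e^{-L_k}$,

$$
|\bar Y-\mu|\le\frac\varepsilon2\left(\mu+\frac{\hat T_{k-1}}{(1+\varepsilon)\theta_k}\right). \tag{6}
$$

Apply this in every round to $Y=(T\wedge\theta_k)/\theta_k$ and to $Y=\mathbf 1\{T>\theta_k\}$. The total failure probability is less than $\sum_{k\ge1}4e^{-L_k}=\alpha$. Assume from now on that no failure occurs. The rest of the proof is deterministic.

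If $\hat T_{k-1}\le(1+\varepsilon)m_{k-1}$, then (6) gives

$$
|\hat T_k-m_k|\le\frac\varepsilon2(m_k+m_{k-1})\le\varepsilon m_k,
\qquad
|\hat p_k-p_k|\le\frac\varepsilon2\Big(p_k+\frac{m_{k-1}}{\theta_k}\Big). \tag{7}
$$

Since $\hat T_0=m_0$, induction proves (7) for every $k\ge1$.

### Step 3. The three conclusions

**(a)** By (7), $\pi_i/\hat\pi_k=\pi_i\hat T_k$ lies between $(1-\varepsilon)(1-b_k)$ and $(1+\varepsilon)(1-b_k)$. Hence

$$
1-\varepsilon-(1-\varepsilon)b_k\le\pi_i/\hat\pi_k\le1+\varepsilon. \tag{8}
$$

Since $m_{k-1}\le\theta_k/2$, (7) also gives $(1-\varepsilon)p_k\le\hat p_k+\varepsilon/4$. Now apply (5).

**(b)** Since $m_k\le2m_{k-1}$, (7) gives $\hat T_k/\hat T_{k-1}\le2(1+\varepsilon)/(1-\varepsilon)$. So round $k$ costs

$$
N_k\hat T_k\le\theta_k+\frac{6(1+\varepsilon)^2\theta_kL_k}{(1-\varepsilon)\varepsilon^2}\le\frac{25\,\theta_kL_k}{(1-\varepsilon)\varepsilon^2}.
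$$

This bound at least doubles from each round to the next, so the total is at most twice the last term.

**(c)** The hypothesis gives $\theta_k>3H$ and, by (1), $p_k\le\delta/3$. Since $m_{k-1}\le H$, (7) gives $\hat p_k<\frac32p_k+\varepsilon/6\le\delta$. ∎

## 3. Complexity and stopping rules

Each statement below holds on the event of the theorem. As in [1], $\tilde O$ hides factors polylogarithmic in the displayed factors.

**Accuracy $\varepsilon$ ([1, Corollary 1]).** Run the algorithm with $\varepsilon/2$ in place of $\varepsilon$. By (a), $|\pi_i/\hat\pi_k-1|\le\varepsilon$ whenever $\theta_k\ge H\ln(2/\varepsilon)$. By (a) and (1), the original threshold $\theta_k\ge2H\log_2(8Z_{\max}/\varepsilon)$ also suffices. By (b) and (1), this accuracy is reached at cost

$$
\tilde O\Big(\frac{H\ln(1/\alpha)}{\varepsilon^2}\Big)\le\tilde O\Big(\frac{\tau\ln(1/\alpha)}{\pi_i\varepsilon^2}\Big).
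$$

**Stopping when $\hat p_k<\delta$ ([1, Theorem 2]).** For every $\delta$, (a) shows that $\hat p_k<\delta$ implies

$$
|\pi_i/\hat\pi_k-1|\le\varepsilon+D(\delta+\varepsilon/4). \tag{9}
$$

Here $D$ may be replaced by $2Z_{\max}$ or by $2\tau$. For $\delta\ge\varepsilon/3$, (b) and (c) bound the cost by $\tilde O(H\ln(1/\alpha)\ln(6/\delta)/\varepsilon^2)$. Remark 2 treats smaller $\delta$.

**The two-part rule ([1, Theorem 3]).** Fix $\Delta\in(0,1)$. Stop when $\hat\pi_k<\Delta/(1+\varepsilon)$ or $\hat p_k<2\varepsilon/3$. Whenever the first condition holds, (a) gives $\pi_i<\Delta$. Whenever the second holds, (9) gives

$$
|\pi_i/\hat\pi_k-1|\le\varepsilon(1+D),
$$

which is at most $\varepsilon(1+2Z_{\max})$ and at most $\varepsilon(1+2\tau)$.

If neither condition holds in round $k$, then

$$
\tfrac23\varepsilon\theta_k\le\hat p_k\theta_k\le\hat T_k\le(1+\varepsilon)/\Delta ,
$$

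so $\theta_k<3/(\varepsilon\Delta)$. Also $\theta_k<2H\ln(9/\varepsilon)$, by (c). By (b), the total cost is therefore

$$
\tilde O\left(\frac{\ln(1/\alpha)}{\varepsilon^2}\min\Big\{H,\frac1{\varepsilon\Delta}\Big\}\right),\qquad\text{where } H\le\frac{2\tau}{\pi_i}.
$$

### Remarks on the exact statements in [1]

These remarks are not used in the proof.

**Remark 1 (the factor $1/(1-\varepsilon)$).** This factor in (b) also arises in [1], where it is suppressed. It can be replaced by an absolute constant. Using $e-2<0.72$ instead of $3/4$ in Step 2 improves (7) to $|\hat T_k-m_k|\le0.98\,\varepsilon m_k$. So $1/(1-\varepsilon)$ may be replaced by $50$.

**Remark 2 (very small $\delta$).** The cost bound in [1, Theorem 2] is stated without a restriction on $\delta$. Its proof involves $\ln(6/(3\delta-\varepsilon))$ and so needs $\delta>\varepsilon/3$.

For arbitrary $\delta$, the bound holds with $\ln(4/(\alpha\delta))$ in place of $\ln(6/\delta)$. Indeed, take the first $k$ with $\theta_k\ge2H\ln(4/(\alpha\delta))$. Then $\mathbb P(\hat p_k\ge\delta)\le p_k/\delta\le\alpha/2$, and (b) by itself fails with probability less than $\alpha/2$.

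Some such change is necessary. Take two states, all transition probabilities $1/2$, and $\varepsilon=1/2$. For large $\theta=\theta_k$, set $\alpha=4^{-\theta}$ and $\delta=\theta^{-3}$. With probability $4\alpha$, the first walk in each of rounds $1,\dots,k$ is truncated. Since $N_j=O(\theta^2)$, none of these rounds then has $\hat p_j<\delta$. With probability greater than $3\alpha$, (7) holds as well, so $\hat T_{k-1}\le3$ and the cost is at least $N_k\ge\theta^2$. The unrestricted claim would give $\theta\operatorname{polylog}\theta$.

**Remark 3 (the constant $2\ln2$).** Theorems 2 and 3 of [1] pass from $Z_{\max}$ to $\tau$ through the inequality $Z_{\max}\le2\ln(2)\,\tau$. We did not need it. The estimate offered for it in [1] is actually asymptotic to $2\tau/\ln2$, but the inequality is true for the series definition of $Z$.

To see this, let $f_n=P^{n\tau}\mathbf 1_i-\pi_i$ and $a=\|f_0\|_\infty=\max\{\pi_i,1-\pi_i\}$. The values of $f_1$ lie in $[-\frac14,\frac14]\cap[-\pi_i,1-\pi_i]$, so $\operatorname{osc}f_1\le\frac54-a$. For $n\ge2$ we have $\|f_n\|_\infty\le\frac14\operatorname{osc}f_{n-1}\le2^{-n}(\frac54-a)$. Hence

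$$
Z_{\max}\le\tau\sum_{n\ge0}\|f_n\|_\infty\le\tau\Big(\frac78+\frac a2\Big)\le\frac{11}8\tau<2\ln(2)\,\tau .
$$

## 4. Infinite chains without a finite mixing time

Step 2 and part (b) use no property of the chain. For a general positive recurrent chain we quote Kac's formula $\pi_i\mathbb E_iT=1$ [8, Chapter 10]. It gives

$$
b_k=\pi_i\sum_{t\ge\theta_k}\mathbb P_i(T>t)\ge0. \tag{10}
$$

So (8) and the cost bound $\tilde O(\ln(1/\alpha)/(\varepsilon^3\Delta))$ hold for every such chain. A convergence rate needs only a tail bound for $T$.

Let $\Sigma$ be infinite. Following [1, Assumption 1], suppose there are $V:\Sigma\to[0,\infty)$ and constants $\nu,\gamma>0$ and $v_0\ge0$ such that:

- the set $B=\{V\le v_0\}$ is finite and contains $i$;
- $|V(y)-V(x)|\le\nu$ whenever $P(x,y)>0$;
- $PV\le V-\gamma$ outside $B$.

Let $H^B=\max_{x\in B}\mathbb E_x\#\{1\le t\le T:X_t\in B\}$.

Lemma 9 of [1] proves exponential decay of $\mathbb P_i(T>t)$ on a time scale of order $H^B(\nu/\gamma)^3$. Its proof decomposes the path into excursions from $B$ and applies Hajek's theorem [9]. General results transferring exponential moments between sets appear in [8, Chapter 15] and [10]. We keep Hajek's idea of exponentiating $V$, but need only one test function for $Q$. The resulting time scale is also smaller.

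**Proposition.** We have $\mathbb P_i(T>t)\le2e^{-t/R}$, where $R=8(\nu/\gamma)^2+8H^B\nu/\gamma$.

*Proof.* Put $s=\gamma/\nu$. Since $B\ne\Sigma$, we have $s\le1$. Let $F=\exp\big(s(V-v_0)/(2\nu)\big)$, so that $B=\{F\le1\}$.

In one step, $\ln F$ changes by at most $s/2$ in absolute value. Outside $B$, its mean change is at most $-s^2/2$. From $e^u\le1+u+u^2$ for $|u|\le1$, we get $PF\le(1-s^2/4)F$ outside $B$, and $PF\le F+s/2+s^2/4$ on $B$. In both cases,

$$
PF\le F-\tfrac{s^2}4\max\{F,1\}+s\mathbf 1_B .
$$

Let $g(x)=\mathbb E_x\#\{0\le t<T:X_t\in B\}$. Then $g\le H^B$ on $B$, because $X_0$ and $X_T$ both lie in $B$. The same bound holds outside $B$, by stopping at the first entrance to $B$. Also $Qg=g-\mathbf 1_B$.

Set $K=1+sH^B$ and $w=F+sg+K$. Then $K\le w\le2K\max\{F,1\}$ and $R=8K/s^2$. The terms $s\mathbf 1_B$ cancel, so

$$
Qw\le w-\tfrac{s^2}4\max\{F,1\}\le(1-1/R)\,w .
$$

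Hence $K\,\mathbb P_i(T>t)\le Q^tw(i)\le2Ke^{-t/R}$. ∎

By (8) and (10), with probability greater than $1-\alpha$, for all $k$,

$$
\Big|\frac{\pi_i}{\hat\pi_k}-1\Big|\le\varepsilon+2(1-\varepsilon)\,\pi_i\,\frac{e^{-\theta_k/R}}{1-e^{-1/R}} .
$$

This gives [1, Theorem 8]. Moreover $\mathbb E_iT\le2(R+1)\le3R$, so the proof of (c) applies with $3R$ in place of $H$. The condition $\hat p_k<2\varepsilon/3$ is therefore met within $\tilde O(R\ln(1/\alpha)/\varepsilon^2)$ steps, which gives [1, Theorem 13(b)].

The bias-corrected and multiple-state estimators of [1] are separate variants and are not treated here.
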